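\documentclass[12pt, a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,times,enumerate}

\newtheorem{thr}{Theorem}[section]
\newtheorem{df}[thr]{Definition}
\newtheorem{pp}[thr]{Proposition}
\newtheorem{lm}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}
\newtheorem{rmk}[thr]{Remark}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\begin{center}
\Large\textsc{Royden's Theorem for Klein Surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\setcounter{section}{-1}

\begin{abstract}
Let $S$ and $S'$ be Klein surfaces that are non-orientable or have boundary, of finite or infinite topological type. Outside a short list of low-complexity cases, we show that the $L^1$-norm on real quadratic differentials determines the surface, and that every distance-preserving bijection between connected open subsets of the Teichm\"uller spaces $\T(S)$ and $\T(S')$ is induced by a quasiconformal homeomorphism. In particular, the isometry group of $\T(S)$ is the mapping class group of $S$.
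\end{abstract}

\section{Introduction}

A Riemann surface $X$ can be read off from the Banach space $Q(X)$ of its holomorphic quadratic differentials with finite norm
\[\|q\|=\int_X|q|.\]
This was discovered by Royden \cite{Roy} for closed surfaces. It was extended by Earle--Kra \cite{EK}, Earle--Gardiner \cite{EG} and Lakic \cite{Lak}, and proved in general by Markovic. Say that $X$ has \emph{finite type} $(g,n)$ if it is a closed surface of genus $g$ with $n$ points removed, and that it is \emph{exceptional} if moreover $2g+n\le4$.

\begin{thr}[\cite{Mar}]\label{thrMar}
Let $X$ and $X'$ be non-exceptional hyperbolic Riemann surfaces. Every surjective complex linear isometry $Q(X)\to Q(X')$ has the form $\theta\cdot h^*$, where $h\colon X'\to X$ is a conformal isomorphism and $|\theta|=1$.
\end{thr}

Since $Q(X)$ is a cotangent space of the Teichm\"uller space $\T(X)$, this leads to the classification of the isometries of $\T(X)$ in finite type, and of its biholomorphic maps in general.

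Teichm\"uller spaces are also attached to non-orientable surfaces and to surfaces with boundary, such as polygons. These spaces are real manifolds, and this paper determines their isometries. We describe the surfaces through their complex doubles \cite{AG}.

\begin{df}
A \emph{Klein surface} is a pair $S=(X,\sigma)$, where $X$ is a connected hyperbolic Riemann surface and $\sigma$ is an antiholomorphic involution of $X$. A map between Klein surfaces is an orientation-preserving map of the doubles that intertwines the involutions. The space of \emph{real quadratic differentials} is
\[V_S=\{q\in Q(X)\mid \overline{\sigma^*q}=q\},\]
with the norm of $Q(X)$. Thus $Q(X)=V_S\oplus iV_S$.
\end{df}

The quotient $X/\sigma$ is non-orientable or has boundary. It may have punctures in its interior and on its boundary, and its topological type is arbitrary. Our standing assumption is that
\begin{itemize}
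\item[($\clubsuit$)] $X$ is non-exceptional and $\pi_1(X)$ is non-abelian.
\end{itemize}
We first prove the real form of Theorem~\ref{thrMar} (cf.~Theorem~\ref{thrlin}).

\begin{thr}\label{thrA}
Let $S$ and $S'$ satisfy $(\clubsuit)$. Every surjective real linear isometry $V_S\to V_{S'}$ has the form $\pm h^*$, where $h\colon S'\to S$ is a conformal isomorphism.
\end{thr}

Markovic's proof (see also \cite{EM}) rests on Rudin's equimeasurability theorem \cite{Rud}, which needs the norms of all \emph{complex} linear combinations. The norm on a real form of a Banach space does not in general determine these. In our setting the real norm determines only a measure spread over the real secant lines of the bicanonical curve. When $\dim V_S\ge5$, we recover the curve and its measure from the local geometry of this secant variety. For surfaces of finite type, which include all the smaller dimensions, we use a second argument. We continue the norm analytically into $Q(X)$ and show that it branches exactly along the discriminant. Related uses of monodromy occur in the study of Newton's theorem on ovals \cite{Vas}, and a curve is recovered from its Hitchin discriminant in \cite{BGM}.

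The Teichm\"uller space $\T(S)$ consists of the marked Klein surfaces quasiconformally equivalent to $S$, with the Teichm\"uller metric (see Section~\ref{secT}). When $X$ is the double of a bordered surface along its whole border, $\T(S)$ is the reduced Teichm\"uller space of that surface \cite{Ear}. Our main result is the following (cf.~Theorem~\ref{thrglob}).

\begin{thr}\label{thrB}
Let $S$ and $S'$ satisfy $(\clubsuit)$. Every distance-preserving bijection from a nonempty connected open subset of $\T(S)$ onto an open subset of $\T(S')$ is induced by a quasiconformal homeomorphism $S'\to S$. In particular, the isometry group of $\T(S)$ is the mapping class group $\Mod(S)$.
\end{thr}

No differentiability is assumed. In finite type the remaining cases are easily described, so the classification is complete there (Remark~\ref{rmkexc}).

To our knowledge, the isometry group was not known even for closed non-orientable surfaces. Ar\'es Gastesi \cite{Are} studied isomorphisms between Teichm\"uller spaces of non-orientable surfaces, but under the hypothesis that they extend biholomorphically to the Teichm\"uller spaces of the doubles. Theorem~\ref{thrB} shows that every isometry has such an extension. Ivanov \cite{Iva} reproved Royden's theorem using the curve complex, and Atalan--Korkmaz \cite{AK} found the automorphisms of this complex for non-orientable surfaces. We do not use it. The metric geometry of two bordered examples was worked out in \cite{Toy}. The classification of holomorphic isometric embeddings by Benirschke--Serv\'an \cite{BS} concerns the complex spaces $\T(X)$.

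The proof of Theorem~\ref{thrB} follows the plan of \cite{EG}: differentiate, dualize, identify the linear map, and remove the constant. Here the constant is a sign, and we remove it by showing that $\T(S)$ has no point reflections. Section~\ref{secT} collects the facts about $\T(S)$ that we need, including the differentiability of isometries. Theorem~\ref{thrA} is proved in Section~\ref{seclin} and Theorem~\ref{thrB} in Section~\ref{secglob}.

\section{Teichm\"uller spaces of Klein surfaces}\label{secT}

All Klein surfaces in this section satisfy $(\clubsuit)$. We refer to \cite{GL} for the Teichm\"uller theory of $X$. Let
\begin{itemize}
\item $L_S$ be the real Banach space of bounded Beltrami differentials with $\overline{\sigma^*\mu}=\mu$;
\item $M_S$ be its open unit ball, with the distance $\delta(\mu,\nu)=\artanh\bigl\|\frac{\mu-\nu}{1-\bar\nu\mu}\bigr\|_\infty$;
\item $P\colon L_S\to V_S^*$ be the map given by $P\mu(q)=\int_X\mu q$.
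\end{itemize}
A functional on $V_S$ extends to a complex linear functional on $Q(X)$ with the same norm. By the Hahn--Banach theorem and averaging over $\sigma$, the norm of $V_S^*$ is therefore the quotient norm defined by $P$.

The elements of $M_S$ are the Beltrami coefficients of quasiconformal maps $w\colon S\to S_1$. Two such maps are equivalent if $w_2w_1^{-1}$ is homotopic, relative to the ideal boundary of the double, to a conformal map. The latter then intertwines the involutions automatically. The set of classes is $\T(S)$, and the Teichm\"uller distance is
\[d([\mu],[\nu])=\min_{\mu'\in[\mu]}\delta(\mu',\nu).\]
The minimum, taken over $\mu'\in M_S$, exists by compactness of quasiconformal maps. A quasiconformal homeomorphism $g\colon S'\to S$ induces the isometry $[w]\mapsto[wg]$ from $\T(S)$ onto $\T(S')$. This allows us to move any point to the base point. The group $\Mod(S)$ consists of the quasiconformal self-maps of $S$ modulo homotopy relative to the ideal boundary.

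The Bers embedding of $\T(X)$ and its Ahlfors--Weill section commute with $\sigma$. Identify the target of the embedding with the tangent space $Q(X)^*$, and pass to invariant parts. We obtain a map
\[\pi\colon M_S\longrightarrow V_S^*,\qquad \pi(0)=0,\quad d\pi_0=P,\]
whose fibers are the Teichm\"uller classes. It is the restriction of a bounded holomorphic map, so $d\pi$ is Lipschitz near $0$. There is a bounded linear map $A\colon V_S^*\to L_S$ with $\pi(Aa)=a$ for small $a$. We use $\pi$ as a chart at the base point.

\begin{lm}\label{lmchart}
There are $r_0,C>0$ and norms $\|{-}\|_a$ on $V_S^*$, for $\|a\|<r_0$, with the following properties. Each is within a factor $2$ of $\|{-}\|_0=\|{-}\|$, and
\[(1-C\rho)\|b-b'\|_a\le d(b,b')\le(1+C\rho)\|b-b'\|_a\]
whenever $\|b-a\|,\|b'-a\|\le\rho\le r_0$.
\end{lm}

\begin{proof}
Put $\nu=Aa$ and $\|\mu\|_\nu=\|\mu/(1-|\nu|^2)\|_\infty$. Let $\|{-}\|_a$ be the quotient of this norm by $d\pi_\nu$. Since $d\pi_\nu A=\id$ and $d\pi_\nu-P=O(r_0)$, it is within a factor $2$ of $\|{-}\|$ for small $r_0$. For $\mu,\mu'$ at distance $O(\rho)$ from $\nu$, we have
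\begin{gather*}
\delta(\mu,\mu')=(1+O(\rho))\|\mu-\mu'\|_\nu,\\
\|\pi(\mu)-\pi(\mu')-d\pi_\nu(\mu-\mu')\|_a=O(\rho)\|\mu-\mu'\|_\nu.
\end{gather*}
Take $\mu=Ab$. As $d(b,b')\le\delta(Ab,Ab')=O(\rho)$, a representative $\mu'$ of $b'$ with $\delta(\mu,\mu')=d(b,b')$ lies at distance $O(\rho)$ from $\nu$. This gives the lower bound.

For the upper bound, put $\mu_0=\mu$ and $\mu_{j+1}=\mu_j+\eta_j$, where
\[d\pi_\nu\eta_j=b'-\pi(\mu_j),\qquad \|\eta_j\|_\nu\le(1+\rho)\|b'-\pi(\mu_j)\|_a.\]
Each step multiplies the error $\|b'-\pi(\mu_j)\|_a$ by $O(\rho)$. So $\mu_j$ converges to a representative $\mu'$ of $b'$ with $\|\mu'-\mu\|_\nu\le(1+O(\rho))\|b-b'\|_a$.
\end{proof}

The next proof is a quantitative version of the reflection argument for the Mazur--Ulam theorem; see \cite{Gev,Vai}.

\begin{pp}\label{ppdiff}
Let $f$ map the ball of radius $R$ about the base point of $\T(S)$ isometrically onto the corresponding ball of $\T(S')$, with $f(0)=0$. There are $r,C>0$, depending only on $S$, $S'$ and $R$, such that $f$ is Fr\'echet differentiable on $\{\|a\|<r\}$ and $Df$ is $C$-Lipschitz there. Moreover, $Df(0)$ is the adjoint of a surjective linear isometry $V_{S'}\to V_S$.
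\end{pp}

\begin{proof}
Take $b\ne b'$ near $0$, and put $\rho=d(b,b')$, $m=\frac12(b+b')$ and $m'=\frac12(f(b)+f(b'))$. Consider the involutions
\[\psi(y)=2m-y,\qquad\varphi(y)=f^{-1}\bigl(2m'-f(y)\bigr).\]
Both exchange $b$ and $b'$. Let $\tau(y)=\max\{d(y,b),d(y,b')\}$. By Lemma~\ref{lmchart} at $m$ and at $m'$, both are $L$-Lipschitz for $d$ on $\{\tau\le4\rho\}$, where $L=1+C\rho$. They therefore multiply $\tau$ by at most $L$ on this set. Let $N$ be the largest integer with $L^N\le2$, so $N$ is comparable to $1/\rho$. Since $\tau(m)\le\rho$, every word of length at most $N$ in $\varphi,\psi$ sends $m$ into $\{\tau\le2\rho\}$.

Put $m_j=(\varphi\psi)^j(m)$ and $d_j=d(m_j,m)$. We have $\psi(m_j)=m_{-j}$, that is, $m_j-m_{-j}=2(m_j-m)$. Also, $(\varphi\psi)^{-j}$ sends $(m_{2j},m)$ to $(m_j,m_{-j})$. For $1\le j\le N/4$, and with $C$ large enough, this gives
\[2L^{-1}d_j\le d(m_j,m_{-j})\le L^{2j}d_{2j}.\]
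Let $J$ be the largest power of $2$ with $3J\le N$. Then $3\rho\ge d_J\ge JL^{-3J}d_1\ge Jd_1/2$, so $d_1=O(\rho^2)$. But $d_1=d(2m'-f(m),f(m))$ is comparable to $\|f(m)-m'\|$. Hence
\begin{equation}\label{eqmid}
\|f(a+h)+f(a-h)-2f(a)\|=O(\|h\|^2)
\end{equation}
for all small $a$ and $h$, with a constant independent of $f$.

Summing (\ref{eqmid}) over dyadic scales shows that $Df(a)h=\lim_k2^k\bigl(f(a+2^{-k}h)-f(a)\bigr)$ exists and that
\begin{equation}\label{eqtaylor}
f(a+h)=f(a)+Df(a)h+O(\|h\|^2).
\end{equation}
The map $Df(a)$ is additive by (\ref{eqmid}) and bounded because $f$ is Lipschitz, so it is linear. For $\|h\|=\|a'-a\|$, expand $f(a'+h)-f(a')$ by (\ref{eqtaylor}) at $a'$ and at $a$. This gives $\|Df(a')-Df(a)\|=O(\|a'-a\|)$. By Lemma~\ref{lmchart}, $Df(0)$ is an isometry. It is onto, because the same argument applies to $f^{-1}$.

It remains to see that $Df(0)$ is an adjoint. This is a standard fact about preduals \cite{God}, and we recall the reason. The unit ball of $Q(X)$ is compact for locally uniform convergence, so $Q(X)$ is a separable dual space. Thus $V_S$ has the Radon--Nikodym property, and by Phelps' theorem it is the closed span of the strongly exposed points of its unit ball. By \v Smulian's criterion, these points, viewed in $V_S^{**}$, are exactly the Fr\'echet derivatives of the norm of $V_S^*$. The same holds for $S'$. Surjective isometries preserve such derivatives, so $Df(0)^*$ maps $V_{S'}$ onto $V_S$.
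\end{proof}

For $q\in V_S$ with $\|q\|=1$, put
\[x_t=\bigl[\tanh(t)\,\bar q/|q|\bigr],\qquad v_q=P(\bar q/|q|)=\tfrac{d}{dt}\big|_{t=0}\,x_t.\]
The only unit vector of $V_S$ at which $v_q$ takes the value $1$ is $q$. Likewise, $\bar q/|q|$ is the only $\mu$ with $\|\mu\|_\infty\le1$ and $\int\mu q=1$. We say that $z$ is \emph{between} $x$ and $y$ if $d(x,z)+d(z,y)=d(x,y)$.

\begin{lm}\label{lmgeod}\hfill
\begin{enumerate}[(i)]
\item For $t>0$ we have $d(x_0,x_t)=t$, and the only points between $x_0$ and $x_t$ are the $x_u$ with $0\le u\le t$.
\item If $\mu\in M_S$ has minimal norm in its class and $0\le u\le1$, then $[u\mu]$ is between $[0]$ and $[\mu]$, at distance $\artanh\|u\mu\|_\infty$ from $[0]$.
\end{enumerate}
\end{lm}

\begin{proof}
By Teichm\"uller's uniqueness theorem, which holds on every hyperbolic Riemann surface \cite{Str}, $\tanh(t)\bar q/|q|$ is the unique element of minimal norm in its class. Let $z$ be between $x_0$ and $x_t$. Choose $\mu_1\in z$ with $\delta(0,\mu_1)=d(x_0,z)$, and then $\mu_2\in x_t$ with $\delta(\mu_1,\mu_2)=d(z,x_t)$. Then $\delta(0,\mu_2)\le t$, so $\mu_2=\tanh(t)\bar q/|q|$. At almost every point, the value of $\mu_1$ must lie on the hyperbolic segment from $0$ to the value of $\mu_2$, at distance $d(x_0,z)$ from $0$. This proves (i). Part (ii) follows from $\delta(0,u\mu)+\delta(u\mu,\mu)=\delta(0,\mu)$.
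\end{proof}

\begin{lm}\label{lmscalar}
If $k\in\Aut(X)$ acts on $Q(X)$ as a scalar, then $k=\id$.
\end{lm}

\begin{proof}
Suppose $X=\bar X\setminus B$ has finite type $(g,n)$. Then $Q(X)=H^0(\bar X,2K+B)$, and $2K+B$ is very ample because its degree $4g-4+n$ is at least $2g+1$. So $k=\id$.

Suppose $X$ is not of finite type. The group $\Aut(X)$ acts properly discontinuously, and $k$ preserves the finite measure $|q|$ for each $q\in Q(X)$. So $k$ has finite order. The surface $X/\langle k\rangle$, with its branch values removed, is not of finite type, and hence carries a nonzero integrable holomorphic quadratic differential. Its pullback is fixed by $k$, so the scalar is $1$. As $k$ acts linearly in the Bers embedding, it acts trivially on $\T(X)$. The modular group of a non-exceptional surface acts effectively \cite{Eps}, so $k=\id$.
\end{proof}

\section{Characterizing Klein surfaces}\label{seclin}

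For a real linear map $T$ between spaces of real quadratic differentials, we write $T_\C$ for its complex linear extension.

\begin{pp}\label{ppsecant}
Let $W\subseteq V_S$ be a subspace of finite dimension at least $5$, and let $T\colon W\to V_{S'}$ be a linear isometric embedding. Then $\|T_\C w\|=\|w\|$ for all $w\in W_\C=W\oplus iW$.
\end{pp}

\begin{proof}
In a local coordinate $z$ on $X$, write $q=q(z)\,dz^2$, and let $\Phi(z)\in W_\C^*=\operatorname{Hom}_\R(W,\C)$ be the functional $q\mapsto q(z)$. In a local coordinate on $X'$, let $\Phi(z)$ be $q\mapsto(Tq)(z)$. On each coordinate disc of $X\sqcup X'$, the map $\Phi$ is holomorphic and its values span $W_\C^*$.

Call a point \emph{good} if the vectors $\Phi,\Phi_z,\Phi_{zz},\overline\Phi,\overline{\Phi_z}$ are linearly independent there. Almost every point is good. Otherwise, by real analyticity and polarization,
\[(\Phi\wedge\Phi_z\wedge\Phi_{zz})(z)\wedge\overline{(\Phi\wedge\Phi_z)(z_1)}=0\]
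for all $z,z_1$ in some coordinate disc. Fix $z_1$ so that the second factor is nonzero. Modulo the plane it defines, $\Phi$ satisfies a linear differential equation of order at most $2$, so its values span a space of dimension at most $2$. This contradicts $\dim W\ge5$.

Let $\E$ be the bundle of nonzero vectors in the square of the holomorphic tangent bundle over the good points of $X\sqcup X'$. It is a real $4$-manifold with local coordinates $(z,\lambda)$, and
\[\Psi\colon\E\longrightarrow W^*,\qquad\Psi(z,\lambda)=\Re\bigl(\lambda\Phi(z)\bigr),\]
is a well-defined real-analytic immersion. Its image is the cone swept out by the real secant lines.

\medskip\noindent{\bf Claim.} Let $Z$ be the germ of submanifold parametrized by $\Psi$ near $(z,\lambda)$. Then $Z$ determines the unordered pair of lines $\{\C\Phi(z),\C\overline{\Phi(z)}\}$.

\begin{proof}[Proof of Claim]
The tangent space of $Z$ is $\Pi(z)=\Re(\C\Phi+\C\Phi_z)$, which does not depend on $\lambda$. Since $\Phi_{zz}\notin\Pi(z)\otimes\C$, the map $z\mapsto\Pi(z)$ is an immersion into the Grassmannian. Therefore the kernel of the differential of the Gauss map of $Z$ is the plane $\ell(z)=\Re(\C\Phi(z))$. So $Z$ determines the map $\ell$ from $Z$ to the Grassmannian of planes.

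The image of $d\ell$ lies in $\operatorname{Hom}(\ell,W^*/\ell)$. Its complexification consists of the maps
\[\Phi\longmapsto a\Phi_z,\qquad\overline\Phi\longmapsto b\overline{\Phi_z}\qquad(a,b\in\C).\]
The vectors $\Phi_z$ and $\overline{\Phi_z}$ are independent modulo $\ell\otimes\C$. So the kernels of the maps of rank one in this family are exactly $\C\Phi$ and $\C\overline\Phi$.
\end{proof}

Call $\xi\in\E$ \emph{singular} if some $\xi'\in\E$ with $\Psi(\xi')=\Psi(\xi)$ parametrizes a different germ. The pairs $(\xi,\xi')$ of this kind form a closed subset of $\E\times\E$. Near each such pair, the first component is confined to a proper real-analytic subset of $\E$. Hence the singular set $\E_{\rm sing}$ is $\sigma$-compact and has measure zero. It is a union of fibers of $\Psi$, and it is invariant under real scaling of $\lambda$. By the Claim, each $u\in\Psi(\E)\setminus\Psi(\E_{\rm sing})$ determines a pair $\{\C\Phi,\C\overline\Phi\}$, whether its preimages lie over $X$ or over $X'$. This pair is a Borel function of $u$ and is unchanged by real scaling.

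Fix a Euclidean norm $|{-}|$ on $W^*$. For a nonnegative, even Borel function $\phi$ on $W^*$ that is positively homogeneous of degree $1$, put
\[\Lambda(\phi)=\int_X\int_0^{2\pi}\phi\bigl(\Re(e^{i\theta}\Phi(z))\bigr)\,d\theta\,dA(z),\]
where $dA$ is the area element of the coordinate $z$. The integrand is independent of the coordinate. Define $\Lambda'$ in the same way on $X'$. Both functionals are given by finite even measures on the unit sphere of $W^*$. For $q\in W$ and $\phi(u)=|u(q)|$, we have
\[\Lambda(\phi)=4\|q\|=4\|Tq\|=\Lambda'(\phi).\]
A finite even measure on a sphere is determined by its integrals against the absolute values of linear forms \cite[Section~3.5]{Sch}. This is the real equimeasurability theorem for $L^1$. Thus $\Lambda=\Lambda'$.

Now fix $w\in W_\C$. For $u\in\Psi(\E)\setminus\Psi(\E_{\rm sing})$ with associated pair $\{\C\Phi,\C\overline\Phi\}$, set
\[\phi_w(u)=|u|\cdot\frac{|\Phi(w)|+|\overline\Phi(w)|}{\int_0^{2\pi}|\Re(e^{i\theta}\Phi)|\,d\theta},\]
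and set $\phi_w=0$ elsewhere. The quotient depends only on the pair. Writing $w^\sigma=\overline{\sigma^*w}$, we have $|\overline{\Phi(z)}(w)|=|w^\sigma(z)|$ on $X$. It follows that
\[\Lambda(\phi_w)=\|w\|+\|w^\sigma\|=2\|w\|.\]
In the same way, $\Lambda'(\phi_w)=2\|T_\C w\|$.
\end{proof}

\begin{pp}\label{ppmono}
Let $S$ and $S'$ satisfy $(\clubsuit)$, with $X$ and $X'$ of finite type. If $T\colon V_S\to V_{S'}$ is a surjective linear isometry, then $T_\C=\theta\cdot h^*$ for a conformal isomorphism $h\colon X'\to X$ and some $\theta\in\C^\times$.
\end{pp}

\begin{proof}
Write $X=\bar X\setminus B$ and $Q=Q(X)$, and embed $\bar X$ in $\PP(Q^*)$ by $2K+B$. Let $\D\subset Q$ be the set of differentials that have a multiple zero or fail to have a pole at some puncture. The components of $\D$ are the hyperplanes $H_p$ of differentials regular at $p\in B$ and, if $\dim Q\ge3$, the cone over the dual variety of $\bar X$. The latter is an irreducible hypersurface, and by biduality it is not a hyperplane. For these facts, for general tangent hyperplanes, and for the Picard--Lefschetz formula, see \cite{Lam}. Identify $Q(X')$ with $Q$ by $T_\C$, and let $\D'\subset Q$ be the corresponding hypersurface for $X'$.

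\medskip\noindent{\bf Claim.} $\D=\D'$.

\begin{proof}[Proof of Claim]
For $q\notin\D$, let $\Sigma_q\to\bar X$ be the double cover on which $q$ becomes the square of a holomorphic $1$-form $\omega_q$. It is branched over the zeros and poles of $q$. These curves form a smooth family over $Q\setminus\D$, and $v(q)=[\omega_q]$ is a holomorphic section of the flat bundle $H^1(\Sigma_q,\C)$. With $\langle a,b\rangle=\int a\wedge b$, we have $\|q\|=\frac i4\langle v(q),\overline{v(q)}\rangle$.

Fix $q_0\in V_S\setminus(\D\cup\D')$, and trivialize the flat bundle near $q_0$. For $q\in V_S$ near $q_0$, the involution $\sigma$ lifts to an antiholomorphic involution of $\Sigma_q$ that pulls $\omega_q$ back to $\overline{\omega_q}$. Its action $F$ on $H^1(\Sigma_{q_0},\C)$ is independent of $q$, because it is integral. It satisfies $F^2=\id$ and $\langle Fa,Fb\rangle=-\langle a,b\rangle$. So $\beta(a,b)=\frac i4\langle a,Fb\rangle$ is a symmetric complex bilinear form, and
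\[N(q)=\beta\bigl(v(q),v(q)\bigr)\]
is a holomorphic germ at $q_0$ that agrees with the norm on $V_S$. It can be continued along every path in $Q\setminus\D$. Since $T$ is an isometry, the construction for $S'$ produces the same germ. So $N$ can also be continued along every path in $Q\setminus\D'$.

Suppose that a component of $\D$ is not contained in $\D'$, and let $q_*\notin\D'$ be a general point of it. There are two possibilities:
\begin{enumerate}[(a)]
\item $q_*$ has a double zero at a point $z_0\in X$;
\item $q_*$ is regular and nonzero at a puncture $z_0\in B$.
\end{enumerate}
In both cases the other zeros are simple and the other punctures are poles. Choose $q_1\in Q$ that does not vanish at $z_0$ as a section of $2K+B$, and a small disc $\Delta$ about $z_0$. For small $s\ne0$, the cover defined by $q_*+sq_1$ has exactly two branch points in $\Delta$, so the preimage of $\Delta$ is an annulus. As $s$ circles $0$, the branch points perform a half twist in case (a) and a full twist in case (b). The monodromy is thus the Dehn twist about the core of the annulus, or its square.

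Join this small circle to $q_0$ in $Q\setminus(\D\cup\D')$, obtaining a loop $\gamma$. Let $\alpha\in H^1(\Sigma_{q_0},\mathbf Z)$ be dual to the transported core curve, and put $\ell(q)=\langle v(q),\alpha\rangle$. Continuation along $\gamma^k$ replaces $v$ by $v+kc\ell\alpha$, where $c\in\{\pm1,\pm2\}$. It therefore replaces $N$ by
\[N+2kc\,\ell\,\beta(\alpha,v)+k^2c^2\ell^2\beta(\alpha,\alpha).\]
But $\gamma$ is null-homotopic in $Q\setminus\D'$, so this germ equals $N$ for every $k$. Hence $\ell\,\beta(\alpha,v)=0$. For $q\in V_S$ near $q_0$, we have $Fv=\bar v$, and so
\[\ell\,\beta(\alpha,v)=\tfrac i4\,\ell\,\langle\alpha,\bar v\rangle=-\tfrac i4|\ell|^2.\]
Thus $\ell$ vanishes on $V_S$ near $q_0$, and hence identically.

On the other hand, the continuation of $\ell$ to the points $q_*+sq_1$ is $\pm\oint_{\partial\Delta}\sqrt{q_*+sq_1}$. Its derivative at $s=0$ is $\pm\frac12\oint_{\partial\Delta}q_1/\sqrt{q_*}$. In both cases the $1$-form $q_1/\sqrt{q_*}$ has exactly one pole in $\Delta$, a simple pole at $z_0$, so the derivative is nonzero. This contradiction gives $\D\subseteq\D'$, and the reverse inclusion follows by symmetry.
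\end{proof}

If $\dim Q\ge3$, the nonlinear component of $\D$ determines $\bar X\subset\PP(Q^*)$ by biduality. If $\dim Q=2$, then $\bar X=\PP(Q^*)$. In either case the linear components determine $B$. So the projective map dual to $T_\C$ restricts to an isomorphism $h\colon\bar X'\to\bar X$ that matches the punctures. At each point of $\bar X'$, the evaluations of $T_\C q$ and of $h^*q$ are proportional nonzero functionals of $q$. Their ratio is a holomorphic function on $\bar X'$, and hence a constant.
\end{proof}

\begin{thr}\label{thrlin}
Let $S$ and $S'$ satisfy $(\clubsuit)$, and let $T\colon V_S\to V_{S'}$ be a surjective real linear isometry. Then $T=\pm h^*$ for a conformal isomorphism $h\colon S'\to S$. Both $h$ and the sign are unique.
\end{thr}

\begin{proof}
The space $V_S$ is finite-dimensional exactly when $X$ has finite type, and then Proposition~\ref{ppmono} applies. Otherwise, every element of $Q(X)$ lies in $W_\C$ for some $W$ as in Proposition~\ref{ppsecant}. So $T_\C\colon Q(X)\to Q(X')$ is a surjective complex linear isometry, and Theorem~\ref{thrMar} applies. In both cases $T_\C=\theta h^*$ for a conformal isomorphism $h\colon X'\to X$, and $|\theta|=1$ because $T$ is an isometry.

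Since $T_\C$ commutes with the two conjugations, $\theta\,(h\sigma')^*q=\bar\theta\,(\sigma h)^*q$ for all $q\in Q(X)$. So the conformal automorphism $(h\sigma')(\sigma h)^{-1}$ of $X$ acts on $Q(X)$ as the scalar $\bar\theta/\theta$. By Lemma~\ref{lmscalar}, $h\sigma'=\sigma h$ and $\theta=\pm1$. Uniqueness follows from the same lemma.
\end{proof}

\section{Characterizing the isometries}\label{secglob}

By Proposition~\ref{ppdiff} and Theorem~\ref{thrlin}, the derivative of an isometry is induced by a conformal map up to sign. We first exclude the negative sign.

\begin{pp}\label{ppsign}
Let $S$ satisfy $(\clubsuit)$, and let $f$ be an isometry of a ball about the base point of $\T(S)$ onto itself with $f(0)=0$. Then $Df(0)\ne-\id$.
\end{pp}

\begin{proof}
By a saddle connection of $q$ we mean a straight segment in the flat metric $|q|$ that joins zeros or punctures and has none in its interior. A nonzero $q$ has at most countably many. We begin by choosing a unit vector $q\in V_S$ such that
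\begin{enumerate}[(a)]
\item $q$ has a saddle connection;
\item $h^*q\ne-q$ for every $h\in\Aut(X)$.
\end{enumerate}
In finite type, (a) holds for all $q\ne0$. Otherwise, take $q_1\in V_S$ and $p\in X$ with $q_1(p)\ne0$. Since $\dim V_S=\infty$, some nonzero $q_2\in V_S$ vanishes at $p$ to order at least $2$. For small $\varepsilon>0$, the differential $q_2+\varepsilon q_1$ and all those close to it have two distinct zeros near $p$. A shortest path between them stays near $p$ and consists of saddle connections. So (a) holds on a nonempty open set in all cases. The group $\Aut(X)$ is countable, and each closed subspace $\{q\in V_S\mid h^*q=-q\}$ is proper by Lemma~\ref{lmscalar}. Baire's theorem now provides $q$.

Suppose that $Df(0)=-\id$, and let $x_t$ be the Teichm\"uller line of $q$.

\medskip\noindent{\bf Claim.} $f(x_t)=x_{-t}$ for all small $t$.

\begin{proof}[Proof of Claim]
Replacing $q$ by $-q$ if necessary, we may take $t>0$. Let $\mu$ be an element of minimal norm in the class $f(x_t)$, and put $\mu_1=\mu/\|\mu\|_\infty$. For small $u>0$, the point $[\tanh(u)\mu_1]$ is between $0$ and $f(x_t)$, at distance $u$ from $0$, by Lemma~\ref{lmgeod}(ii). By Lemma~\ref{lmgeod}(i), its preimage under $f$ is $x_u$. Differentiating at $u=0$ gives $P\mu_1=-v_q$. So $\int\mu_1q=-1$, which forces $\mu_1=-\bar q/|q|$. Finally, $\|\mu\|_\infty=\tanh t$.
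\end{proof}

Let $\xi+i\eta$ denote natural coordinates of $q$. The surface $S_t=(X_t,\sigma)$ representing $x_t$ has the same underlying space as $S$. It carries the unit differential $q_t$ with natural coordinates $e^t\xi+ie^{-t}\eta$, and $u\mapsto x_{t+u}$ is the Teichm\"uller line of $q_t$.

Apply Proposition~\ref{ppdiff} with base points $x_t$ and $x_{-t}$. The derivative of $f$ at $x_t$ is the adjoint of a surjective isometry $T\colon V_{S_{-t}}\to V_{S_t}$. By the Claim it sends $v_{q_t}$ to $-v_{q_{-t}}$, so $Tq_{-t}=-q_t$. Theorem~\ref{thrlin} then gives a conformal map $h_t\colon X_t\to X_{-t}$ with $h_t^*q_{-t}=\pm q_t$.

If the sign is negative, then in the coordinates $(\xi,\eta)$ the derivative of $h_t$ is $(\xi,\eta)\mapsto\pm(-\eta,\xi)$. So $h_t\in\Aut(X)$ and $h_t^*q=-q$, contrary to (b). Hence the sign is positive for all small $t$, and the derivative of $h_t$ is
\[(\xi,\eta)\longmapsto\pm(e^{2t}\xi,e^{-2t}\eta).\]
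Such a map permutes the saddle connections of $q$. Applying the maps $h_t$ to the saddle connection in (a) gives uncountably many distinct holonomy vectors, which is impossible.
\end{proof}

\begin{thr}\label{thrglob}
Let $S$ and $S'$ satisfy $(\clubsuit)$. Let $f\colon U\to U'$ be a distance-preserving bijection, where $U\subseteq\T(S)$ is nonempty, connected and open, and $U'\subseteq\T(S')$ is open. Then $f$ is induced by a quasiconformal homeomorphism $S'\to S$, which is unique up to homotopy relative to the ideal boundary.
\end{thr}

\begin{proof}
Fix $x\in U$, and take $x$ and $f(x)$ as base points. By Proposition~\ref{ppdiff} and Theorem~\ref{thrlin}, we may compose $f$ with the isometry induced by a conformal isomorphism to obtain an isometry $s$ of a ball about $0\in\T(S)$ onto itself, with $s(0)=0$ and $Ds(0)=\pm\id$. By Proposition~\ref{ppsign}, $Ds(0)=\id$.

We now use Cartan's averaging argument. Proposition~\ref{ppdiff} applies to all the iterates $s^j$ with the same constants. So there is a ball $\{\|a\|<r\}$ on which $\|Ds^j-\id\|\le\frac12$ for every $j$. On this ball, the maps $s_k=\frac1k\sum_{j<k}s^j$ satisfy $\|s_k(a)-s_k(b)\|\ge\frac12\|a-b\|$. For $a$ close to $0$, the orbit of $a$ stays in the ball, and
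\[\tfrac12\|s(a)-a\|\le\|s_k(s(a))-s_k(a)\|=\tfrac1k\|s^k(a)-a\|\longrightarrow0.\]
Thus $s=\id$ near $0$. In other words, $f$ is induced by a quasiconformal homeomorphism near each point of $U$.

Suppose that an element of $\Mod(S)$ acts as the identity near some point, which we take as the base point. It is then represented by a conformal automorphism of $S$. This automorphism acts trivially on $V_S$, hence on $Q(X)$, and so it is the identity by Lemma~\ref{lmscalar}. The homotopy class inducing $f$ near a point is therefore unique. It is locally constant on $U$, and hence constant.
\end{proof}

\begin{cor}
Let $S$ and $S'$ satisfy $(\clubsuit)$. Then $\Mod(S)$ maps isomorphically onto the isometry group of $\T(S)$. Moreover, $\T(S)$ and $\T(S')$ contain isometric nonempty open sets if and only if $S$ and $S'$ are quasiconformally equivalent.
\end{cor}

\begin{proof}
The space $\T(S)$ is connected and locally connected, so Theorem~\ref{thrglob} gives both statements.
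\end{proof}

\begin{rmk}\label{rmkexc}\hfill
\begin{enumerate}[(i)]
\item For a closed non-orientable surface of genus at least $4$, the isometry group is the usual mapping class group. For a disc with $n\ge5$ marked boundary points, it is the dihedral group of order $2n$.

\item In finite type, $(\clubsuit)$ fails only when $X$ has type $(0,3)$, $(0,4)$, $(1,1)$, $(1,2)$ or $(2,0)$. In the first three cases, $\T(S)$ is a point or a line. In the last two, $\sigma$ commutes with the hyperelliptic involution. The quotient by this involution, with its branch values removed, is the double $X^\flat$ of a Klein surface $S^\flat$, and has type $(0,5)$ or $(0,6)$ respectively. The classical isometry $\T(X^\flat)\cong\T(X)$ commutes with $\sigma$, so it identifies $\T(S^\flat)$ with $\T(S)$. Theorem~\ref{thrglob} applies to $S^\flat$.

\item The other surfaces excluded by $(\clubsuit)$ are those whose double is a disc, a punctured disc or an annulus. We do not treat them. Their doubles have ideal boundary, so they do not occur in the reduced theory.
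\end{enumerate}
\end{rmk}

\end{document}
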